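\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\title{Uniqueness and non-uniqueness of the first eigenfunction for singular or degenerate operators in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\section{Introduction}

In the two classical settings, the principal Dirichlet eigenvalue is simple in \emph{every} bounded domain. For linear operators this is due to Berestycki, Nirenberg and Varadhan \cite{BNV}, and for the $p$-Laplacian to Lindqvist \cite{Li}. We ask whether it remains true for operators that scale like the $p$-Laplacian but have no variational structure.

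A typical example is $F[u]=|\nabla u|^\alpha\cM^+_{a,A}(D^2u)$, where $\alpha>-1$ and $\cM^+_{a,A}$ is Pucci's operator. Birindelli and Demengel \cite{BD1} showed that in a smooth bounded domain the number
$$\lambda^+=\sup\{\lambda:\ \exists\,\phi>0,\ F[\phi]+\lambda\phi^{1+\alpha}\le0\ \mbox{ in }\Omega\}$$
has a positive eigenfunction. In \cite{BD2} they proved that it is simple when $\alpha\le0$, $\Omega$ is smooth, and either $\partial\Omega$ is connected or $N=2$ and $\partial\Omega$ has two components. Smooth domains with connected boundary were treated for $\alpha>0$ in \cite{BD3}, and a related argument gives the uniqueness of ergodic functions in \cite{BDL}. The proofs in \cite{BD2,BD3} start from Hopf's lemma and from $C^1$ regularity up to the boundary.

We show that the answer depends on the dimension. For the model operators, and with eigenfunctions always continuous in $\overline\Omega$, the results are as follows.

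\begin{itemize}
\item \emph{In the plane, no regularity of the boundary is needed.} For every $\alpha>-1$, $\lambda^+$ is simple in every bounded finitely connected domain without punctures. Slits, cusps, spirals and boundaries of positive area are allowed. In any dimension, $\lambda^+$ is simple in sufficiently flat Reifenberg domains, however many boundary components they have. The general statement, Theorem \ref{uni}, contains the simplicity theorems of \cite{BD2,BD3}.
\item \emph{In dimension $N\ge3$, simplicity can fail.} For $0<\alpha\le1$ there is a bounded domain, with connected boundary, in which the eigenvalue $\lambda^+$ of $|\nabla u|^\alpha\Delta u$ has two non-proportional positive eigenfunctions (Theorem \ref{non}). Thus the theorems of \cite{BNV,Li} do not extend to this class, even for operators without lower order terms.
\end{itemize}

The positive result rests on the bound $|\nabla u|\ge c\,u/\mathrm{dist}(\cdot,\partial\Omega)$ near the boundary. In the plane we derive it from the topology of the level sets. It confines the critical points to a compact set, which we then cross with a strict comparison principle. For the $p$-Laplacian, comparison across critical points goes back to Damascelli and Sciunzi \cite{DS}; see also \cite{Le}. Their integral methods are not available here, and we use instead the doubling of variables of Ishii and Lions \cite{IL}.

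In the counterexample, the graph of the eigenfunction contains two spiral valleys of infinite length. Along them it decreases to zero with a very small slope, somewhat as in Whitney's example \cite{Wh}. The linearized equation has a strong drift down the valleys, so the ratio of two eigenfunctions can have different limits at their ends. The valleys are produced by removing small balls, in the spirit of Cioranescu and Murat \cite{CM}.

We do not know whether there is a counterexample for $-1<\alpha<0$, or in an infinitely connected planar domain.

Section 2 collects the hypotheses and the results we quote. Section 3 contains the comparison principle, Section 4 the proof of simplicity, and Section 5 the counterexample.

\section{Assumptions and known results}

Let $\Omega\subset\R^N$ be a bounded domain, $d(x)=\mathrm{dist}(x,\partial\Omega)$, $\alpha>-1$, and
$$F[u]=|\nabla u|^\alpha\big(\tilde F(x,D^2u)+h(x)\cdot\nabla u\big).$$
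We assume the following, for some $0<a\le A$.
\begin{itemize}
\item[(F)] $\tilde F(x,tM)=t\tilde F(x,M)$ for $t\ge0$, and $a\,\mathrm{tr}P\le\tilde F(x,M+P)-\tilde F(x,M)\le A\,\mathrm{tr}P$ for $P\ge0$.
\item[(L)] $|\tilde F(x,M)-\tilde F(y,M)|\le C|x-y||M|$.
\item[(H)] The vector field $h$ and the potential $c(x)$ are continuous and bounded in $\Omega$.
\end{itemize}
The hypotheses of \cite{BD2} imply these. To get (L), take $|M|=1$ and $r=|x-y|$ small, and apply condition (J) of \cite{BD2} with $\zeta=r^{-2}$, $X=M/r-I$, $Y=-M/r$.

As in \cite{BD1}, a continuous $u$ is a supersolution of $F[u]=g$ if two conditions hold. First, $F[\varphi]\le g$ at each point where a $C^2$ function $\varphi$ with $\nabla\varphi\ne0$ touches $u$ from below. Second, $0\le g$ in each ball where $u$ is constant. Subsolutions are defined symmetrically. When only the first condition is required, we say that the inequality holds \emph{off the critical set}. For $\alpha\ge0$ the definition is equivalent to the usual one \cite{BD2,DFQ}.

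The eigenvalue $\lambda^+$ is defined as in the introduction, with $c(x)+\lambda$ in place of $\lambda$. Until the end of Section 4 we write $f=c(x)+\lambda^+$, \emph{we assume $f>0$ in $\Omega$}, and we consider
\begin{equation}\label{E}
F[u]+f\,u^{1+\alpha}=0\quad\mbox{in }\Omega .
\end{equation}
An \emph{eigenfunction} is a positive solution that is continuous in $\overline\Omega$ and zero on $\partial\Omega$. Results for negative eigenfunctions follow on replacing $\tilde F(x,M)$ by $-\tilde F(x,-M)$. Elsewhere, $c$ and $C$ denote positive constants that may change from line to line.

We use the following facts. In them $G(M)$ is an operator satisfying (F), and $\cM^\pm=\cM^\pm_{a,A}$.
\begin{itemize}
\item[(R1)] Bounded solutions of $F[u]=g$, with $g$ continuous and bounded, satisfy interior $C^{1,\beta}$ estimates \cite{BD1,BD2,IS,ART,BD3}. If $\alpha\le0$, they solve $\tilde F(x,D^2u)=g|\nabla u|^{-\alpha}-h\cdot\nabla u$ in the usual viscosity sense \cite{BDL}. If moreover $N=2$, or $\tilde F$ is convex or concave in $M$, then they belong to $W^{2,q}_{loc}$ for all $q<\infty$ \cite[Theorem 7.1]{CC}.
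\item[(R2)] If $G(D^2w)=0$ off the critical set, then $G(D^2w)=0$ \cite{IS}. A nonnegative solution in $\R^N$ is constant \cite{CC}. A nonnegative solution in $\{x_N>0\}$ that vanishes continuously on the boundary is a multiple of $x_N$ \cite[Theorem 2]{ASS}.
\item[(R3)] If $\cM^-(D^2w)\le C|\nabla w|$ off the critical set, then $w$ is constant near each local minimum point (Hopf's barrier has nonzero gradient). Hence positive solutions of (\ref{E}) have no local minimum.
\item[(R4)] If $\tilde F(x,D^2w)\ge g_1$ and $\tilde F(x,D^2u)\le g_2$ with $g_i$ continuous, then $\cM^-(D^2(u-w))\le g_2-g_1$ \cite{CIL,IL}. By the strong maximum principle, two positive solutions $u\ge v$ of (\ref{E}) therefore coincide near each contact point where $\nabla v\neq0$ (compare \cite[Section 4]{BD2}).
\item[(R5)] If $N=2$, a solution of $G(D^2w)=0$ in a domain is $C^2$, and $w_{x_1}-iw_{x_2}$ is quasiregular \cite[Chapter 12]{GT}. So if $w$ is not constant, its critical points are isolated and have negative index. The level set through a critical point $x_0$ then consists of at least two curves crossing at $x_0$ \cite{AM}, and $w-w(x_0)$ has alternating signs in the sectors between them.
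\item[(R6)] If neither of two disjoint closed subsets of $\R^N$ separates two given points, then their union does not separate them. If a domain has connected complement, then its boundary is connected. These are the Phragm\'en--Brouwer properties \cite{Wi}.
\end{itemize}

\begin{lemme}\label{grad}
Positive solutions of (\ref{E}) satisfy $|\nabla u|\le Cu/\min(d,1)$. The constant depends only on $N,\alpha$, the constants in (F) and (L), $\|h\|_\infty$ and $\|f\|_\infty$.
\end{lemme}
{\em Proof.} We use the usual doubling argument \cite{PQS}. If the bound fails, there are solutions $u_n$ in $B_1$, of equations with uniform constants, such that $|\nabla\log u_n(0)|\to\infty$. Let $x_n$ maximize $(\frac12-|x|)|\nabla\log u_n|$, and let $r_n=1/|\nabla\log u_n(x_n)|$. The logarithm of $u_n(x_n+r_n\,\cdot)/u_n(x_n)$ has gradient of norm $1$ at the origin, and of norm at most $2$ on balls that exhaust $\R^N$. By (R1), a subsequence of these functions converges in $C^1_{loc}$ to a positive nonconstant entire solution of some equation $G(D^2w)=0$. This contradicts (R2). \eop

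\section{Strict comparison across the critical set}

\begin{prop}\label{scp}
Assume one of the following:
\begin{itemize}
\item[(i)] $h$ and $c(x)$ are locally Lipschitz in $\Omega$;
\item[(ii)] $\alpha\le0$, and either $N=2$ or $\tilde F$ is convex or concave in $M$.
\end{itemize}
Let $u\ge v$ be positive solutions of (\ref{E}), and suppose that $K=\Omega\cap\partial\{u>v\}$ is compact. Then $u>v$ or $u\equiv v$.
\end{prop}

We first recall an inequality from \cite{IL}. Suppose that $\underline w(x)-\overline w(y)-\omega(|x-y|)$ has a local maximum at $(x,y)$, with $r=|x-y|>0$ and $\omega'(r)>0$. Let $p=\omega'(r)(x-y)/r$ and $b\ge\max(|\omega''(r)|,\omega'(r)/r)$. The theorem on sums \cite{CIL} gives $(p,X)\in\overline J^{2,+}\underline w(x)$ and $(p,Y)\in\overline J^{2,-}\overline w(y)$ such that
$$|X|\le3b,\qquad X\xi\cdot\xi-Y\eta\cdot\eta\le3b|\xi-\eta|^2\quad\mbox{for all }\xi,\eta.$$
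The choice $\xi=\eta+X\eta/(6b)$ yields $Y\ge X+X^2/(6b)$. Therefore
\begin{equation}\label{IL}
\tilde F(y,Y)-\tilde F(x,X)\ \ge\ \frac{a|X|^2}{6b}-Cr|X|\ \ge\ -Cr^2b .
\end{equation}

\begin{lemme}\label{slide}
Let $\underline w,\overline w$ be $C^1$ near a compact set $\cK\subset\Omega$. Suppose that $F[\underline w]\ge g_1$ and $F[\overline w]\le g_2$ off the critical set, with $g_i$ continuous. Let $E$ be the set where $\underline w-\overline w$ attains its maximum over $\cK$. If $g_1>g_2$ on $E$, and $\overline w$ is constant near each point of $E\cap\partial\cK$, then every point of $E$ is a local minimum point of $\overline w$.
\end{lemme}
{\em Proof.} We may assume that the maximum is $0$. Suppose that some point of $E$ is not a local minimum point. Fix $m\ge3$ with $\sigma:=\frac{m-2}{m-1}>-\alpha$, and let $\omega(r)=\delta r+(r/\tau-1)_+^m$. For each $\tau>0$ we can choose $\delta>0$ so that $\underline w(x)-\overline w(y)-\omega(|x-y|)$ has a positive maximum on $\cK\times\cK$.

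At the maximum point $0<r\le C\tau$, so along a sequence $\tau\to0$ both $x$ and $y$ tend to a point of $E$. This point is interior to $\cK$, since otherwise $\underline w(x)-\overline w(y)=\underline w(x)-\overline w(x)\le0$. The vector $p=\nabla\underline w(x)$ is bounded and nonzero, and we can take $r^2b\le C(\tau|p|)^\sigma$. By (\ref{IL}),
$$g_1(x)-g_2(y)\le C\tau^\sigma|p|^{\sigma+\alpha}+|p|^{1+\alpha}|h(x)-h(y)|\to0,$$
which contradicts $g_1>g_2$ on $E$. \eop

\noindent{\em Proof of Proposition \ref{scp}.} Let $U=\{u>v\}$ and suppose $K\neq\emptyset$. By (R4), $u=v$ and $\nabla u=\nabla v=0$ on $K$.

\medskip
\noindent{\bf Case (i).} Let $\cK\subset\Omega$ be a compact neighborhood of $K$. Fix $m\ge3$ with $(m-\frac32)(1+\alpha)>1$. We claim that for large $L$,
\begin{equation}\label{seg}
v(x)-u(y)\le L|x-y|^m\quad\mbox{whenever }[x,y]\subset(U\cup K)\cap\cK .
\end{equation}
If not, the supremum $\delta$ of $(v(x)-u(y)-Lr^m)/r$ over these segments, where $r=|x-y|>0$, is positive. It is attained. Indeed, a maximizing sequence with $r\to0$ would accumulate on $K$, where $\nabla v=0$, whereas $v(x)-v(y)\ge\delta r/2$ along it.

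A maximizing segment does not meet $K$. If it had an interior point $\xi\in K$, then
$$v(x)-u(y)=(v(x)-u(\xi))+(v(\xi)-u(y))<\delta r+Lr^m.$$
If an endpoint were in $K$, shortening the segment by $t$ at that end would change $v(x)-u(y)$ by $o(t)$ and decrease $\delta r+Lr^m$ by at least $\delta t$.

As $L\to\infty$ we have $r\to0$, and the segment approaches $K$ because $v(x)>u(y)$. Hence $(x,y)$ is an unconstrained local maximum of $v(x)-u(y)-\delta r-Lr^m$, and $0\ne p=\nabla v(x)\to0$. We apply (\ref{IL}) with $b=m|p|/r$. From the equations, (i), and $0<v(x)-u(y)\le r|p|$ we obtain
$$r|X|^2/|p|\le Cr\,(|X|+|p|^{-\alpha}).$$
Thus $|X|\le C(|p|+|p|^{(1-\alpha)/2})=o(|p|^{-\alpha})$. On the other hand $\tilde F(y,X)\le\tilde F(y,Y)\le-c|p|^{-\alpha}$, since $f>0$. This contradiction proves (\ref{seg}).

Now take a ball in $U\cap\cK$ whose boundary meets $K$, say at the origin, with inner normal $e$. By (\ref{seg}), $u(y)\ge u(0)-L|y|^m$ in this ball. For small $s$ let
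$$\varphi(y)=u(0)+s^{m-1/2}\big(1-|2y/s-e|^m\big).$$
On $\partial B_s(se)$ we have $|2y/s-e|^2=1+2|y|^2/s^2$, so $\varphi\le u$ there. Since $\partial_e\varphi(0)>0=\partial_eu(0)$, the difference $\varphi-u$ has a positive maximum inside $B_s(se)$. Moreover $|F[\varphi]|\le Cs^{(m-3/2)(1+\alpha)-1}\to0$ off the critical set. By Lemma \ref{slide}, $u$ has a local minimum, contrary to (R3).

\medskip
\noindent{\bf Case (ii).} Let $O$ be a component of $\R^N\setminus K$ that meets $U$. By (R6), $O\cap\Omega$ is connected, so it is contained in $U$. Let $\cK\subset\Omega$ be a compact neighborhood of $\partial O$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\cK$.

The field $\nabla(\chi u)$ is continuous, belongs to $W^{1,2}$ by (R1), and vanishes on $\partial O$. So $1_O\nabla(\chi u)$ is continuous and has the symmetric weak derivative $1_OD^2(\chi u)$. It is therefore the gradient of some $\tilde u\in C^1(\R^N)$, which we normalize so that $\tilde u=\chi u$ on $\overline O$. Define $\tilde v$ in the same way. If $x\notin O$ and $\xi$ is a nearest point of $\overline O$, then
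\begin{equation}\label{flat}
\tilde u(x)=u(\xi)=v(\xi)=\tilde v(x).
\end{equation}
Near $\cK$ we have $\tilde u\ge\tilde v>0$, and both functions solve (\ref{E}) off the critical set.

We apply Lemma \ref{slide} to $\underline w=(1-\epsilon)\tilde v$ and $\overline w=\tilde u$, with $g_1=-f\underline w^{1+\alpha}>g_2=-f\overline w^{1+\alpha}$. For small $\epsilon$ the set $E$ misses $\partial\cK\cap\overline O$, which is a compact subset of $U$. Near the other points of $\partial\cK$, $\tilde u$ is constant. By (\ref{flat}), $E$ meets $\overline O$, so $\tilde u$ has a local minimum at a point of $\overline O$. By (R3) it is constant near that point. Then $u$ is constant on an open set, which is impossible since $f>0$. \eop

\section{Uniqueness of the eigenfunction in non-smooth domains}

\begin{defi}
A bounded domain $\Omega$ is \emph{admissible} in either of the following cases.
\begin{itemize}
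\item[(A)] $N=2$, and $\R^2\setminus\Omega$ has finitely many components, none of which is a point.
\item[(B)] There is $r_0>0$ such that, for all $\xi\in\partial\Omega$ and $r\le r_0$, some unit vector $e$ has this property: the points $x\in B_r(\xi)$ with $(x-\xi)\cdot e>\delta_0r$ lie in $\Omega$, and those with $(x-\xi)\cdot e<-\delta_0r$ do not. Here $\delta_0=\delta_0(N,a,A,\alpha)>0$ is fixed in the proof of Proposition \ref{hopf}.
\end{itemize}
\end{defi}
Every $C^1$ domain satisfies (B).

\begin{theo}\label{uni}
Let $\alpha>-1$, let $\Omega$ be admissible, and assume (F), (L), (H) and $c(x)+\lambda^+>0$ in $\Omega$. Suppose that (i) or (ii) of Proposition \ref{scp} holds, or that
\begin{itemize}
\item[(iii)] $\partial\Omega$ is connected.
\end{itemize}
Then any two eigenfunctions are proportional. Under (i) or (ii), if $v$ is an eigenfunction, then every positive solution of (\ref{E}) is a multiple of $v$, whatever its boundary behavior.
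\end{theo}

In particular, under the hypotheses of \cite{BD2} on the operator, $\lambda^+$ is simple in every domain of type (A).

The proof needs a decay estimate and a substitute for Hopf's lemma.

\begin{lemme}\label{decay}
Let $r\le1$, and let $w\ge0$ be continuous in $\overline{B_r}$. Suppose that $\cM^+(D^2\varphi)+b|\nabla\varphi|\ge0$ whenever $\varphi$ touches $w$ from above at a point where $w>0$ and $|\nabla\varphi|>g$. Suppose also one of the following:
\begin{itemize}
\item $N=2$ and $w$ vanishes on a continuum joining the center to $\partial B_r$;
\item each $B_\rho$, $\rho\le r$, contains a ball of radius $\rho/4$ on which $w=0$.
\end{itemize}
Then, with $C,\beta>0$ depending on $N,a,A,b$,
$$\sup_{B_\rho}w\le C(\rho/r)^\beta\Big(\sup_{B_r}w+gr\Big)\quad\mbox{for }\rho\le r.$$
\end{lemme}
{\em Proof.} By iteration it suffices to prove $\sup_{B_{r/8}}w\le\vartheta\sup_{B_r}w+Cgr$ with $\vartheta<1$. After scaling we may assume that $r=1$, $\sup w=1$ and $g$ is small. If $w\le1-c$ on a ball of fixed size, a finite chain of radial Hopf barriers gives $w\le\vartheta$ on $B_{1/8}$. These barriers are allowed because their gradients exceed $g$. This settles the second case.

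In the first case we use Serrin's barriers \cite[Theorem 3.10]{GT}. Assume that the continuum contains $(0,1)$, and put $\psi_\pm=\pm x_1+\frac12-32(x_2-\frac12)^2$. Let $x$ satisfy $w(x)>0$ and $\min\psi_\pm(x)\ge\frac14$. Consider the components of $x$ in the two sets $\{w>0,\ \psi_\pm>0\}\cap\overline{B_1}$. They cannot both meet $\partial B_1$, for then a path in $\{\frac14<x_2<\frac34\}$ would separate $0$ from $(0,1)$ without meeting the continuum. In a component that misses $\partial B_1$ we compare $w$ with $1-e^{-2k}(e^{k\psi_\pm}-1)$, for a large fixed $k$. This gives $w\le1-c$ on a fixed disc about $(0,\frac12)$. \eop

For solutions of (\ref{E}) the differential inequality holds with $b=\|h\|_\infty+\|f\|_\infty$ and $g=\sup u$. It also holds for $-u$, and for the truncations used below.

\begin{rema}
Eigenfunctions exist in admissible domains as soon as they exist in smooth subdomains, as in \cite{BD1}. Take smooth $\Omega_j\uparrow\Omega$ and eigenfunctions $v_j$ with $\max v_j=1$, extended by zero. Lemma \ref{decay} gives $v_j\le Cd^\beta$. By (R1), a subsequence converges to an eigenfunction in $\Omega$ for $\lambda=\lim\lambda^+(\Omega_j)\ge\lambda^+(\Omega)$. The definition of $\lambda^+$ then forces $\lambda=\lambda^+(\Omega)$.
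\end{rema}

\begin{prop}\label{hopf}
If $\Omega$ is admissible and $v$ is an eigenfunction, then
$$\liminf_{x\to\partial\Omega}\ d(x)|\nabla v(x)|/v(x)>0.$$
\end{prop}
{\em Proof in case (A).} Extend $v$ by zero. Suppose that $d|\nabla v|/v\to0$ along points $x_n$ that approach a component $\Gamma$ of $\R^2\setminus\Omega$. Put $t_n=v(x_n)$, $d_n=d(x_n)$ and $v_n=v(x_n+d_n\,\cdot)/t_n$. By Lemma \ref{grad}, (R1) and (R2), we may assume that $v_n\to v_\infty$ in $C^1_{loc}(B_1)$, where $G(D^2v_\infty)=0$, $v_\infty(0)=1$ and $\nabla v_\infty(0)=0$.

Fix $\sigma\in(0,\frac14]$ and a point $x_*\in\Omega$. Let $P_n$ be the component of $\{v\ge(1+\sigma)t_n\}$ containing $x_*$. Let $Q_n$ be the component of $\{v\le(1-\sigma)t_n\}$ containing $\Gamma$. These sets are closed, connected and disjoint, and their diameters are bounded below. For large $n$ they have two properties.

\smallskip
(a) \emph{In a fixed neighborhood of $\Gamma$, every point where $v<(1-\sigma)t_n$ lies in $Q_n$.} For small $\eta$, the other components of $\R^2\setminus\Omega$ are farther than $\eta$ from $\Gamma$, and $v\ge c$ at distance $\eta$ from $\Gamma$. So if such a point were not in $Q_n$, its component in $\{v\le(1-\sigma)t_n\}$ would be a compact subset of $\Omega$. Then $v$ would have a local minimum there, contrary to (R3).

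\smallskip
(b) \emph{Every point where $v>(1+2\sigma)t_n$ lies in $P_n$.} Let $D$ be a component of $\{v>(1+\sigma)t_n\}$ disjoint from $P_n$, and let $v$ attain its maximum $M$ over $D$ at $y$. Since the sets $P_n$ exhaust $\Omega$, we have $d(y)\to0$. Apply Lemma \ref{decay} to $(v-(1+\sigma)t_n)1_D$ in the disc of radius $\sqrt{d(y)}$ about a boundary point nearest to $y$. This gives $M-(1+\sigma)t_n=o(M)$, and (b) follows.

\smallskip
From now on we use the rescaled variables. Call a \emph{cross} a system of four arcs that meet only at a common initial point and are numbered in cyclic order, such that the odd arcs end in $P_n$ and avoid $Q_n$, and the even arcs end in $Q_n$ and avoid $P_n$. No cross exists. Indeed, we could close it up inside small connected neighborhoods of $P_n$ and $Q_n$, and obtain two closed plane curves that cross exactly once. We now construct a cross.

Suppose first that $v_\infty$ is not constant. By (R5) there are four arcs from $0$ on which $v_\infty-1$ is alternately positive and negative. Choose $\sigma$ so that $|v_\infty-1|>3\sigma$ at their endpoints. By (a) and (b), they form a cross for large $n$.

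Suppose now that $v_\infty\equiv1$, and take $\sigma=\frac14$. Along a subsequence, $P_n\cup Q_n$ converges locally in the Hausdorff sense to a closed set $S$. This set is disjoint from $B_1$ and contains a nondegenerate continuum. By (a) and (b), $1-\sigma\le v_n\le1+2\sigma$ on compact subsets of $\R^2\setminus S$ for large $n$. By (R1) and (R5), $v_n\to1$ in the whole component of $\R^2\setminus S$ that contains $B_1$.

From a suitable point $o\in B_1$ there are four distinct rays that meet $S$. Let $\xi_1,\dots,\xi_4$ be the first points of $S$ on them. Choose $r<1$ so that the discs $B_r(\xi_i)$ are disjoint and each is disjoint from the other three segments $[o,\xi_j]$. Fix $y_i\in[o,\xi_i)$ with $|y_i-\xi_i|/r$ small. For large $n$, the segment $[o,y_i]$ avoids $P_n\cup Q_n$, and $v_n(y_i)\to1$. Let $D$ be the component of $y_i$ in $B_r(\xi_i)\setminus(P_n\cup Q_n)$.

We claim that $\partial D\cap B_r(\xi_i)$ meets both $P_n$ and $Q_n$. If it misses $P_n$, then $w=(v_n-1+\sigma)1_D$ is continuous in the disc, and $0\le w\le3\sigma$. Also, $w$ vanishes on $P_n\cup Q_n$, which contains a continuum joining a point $\xi_i+o(1)$ to $\partial B_r(\xi_i)$. Lemma \ref{decay}, with $g=2d_n$, gives
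$$\sigma+o(1)=w(y_i)\le C(|y_i-\xi_i|/r)^\beta+o(1),$$
which is false by the choice of $y_i$. If $\partial D\cap B_r(\xi_i)$ misses $Q_n$, we argue in the same way with $(1+\sigma-v_n)_+1_D$.

So each segment $[o,y_i]$ can be continued inside $B_r(\xi_i)$ to whichever of $P_n,Q_n$ we choose, while avoiding the other. This produces a cross.

\medskip
\noindent{\em Proof in case (B).} Suppose that no $\delta_0$ works. Then for each $n$ there are an operator and a domain with flatness $1/n$ for which the conclusion fails. Dilate by $1/d$ at a point very close to the boundary. We obtain solutions $v_n$ with $v_n(0)=1$, $d(0)=1$ and $\nabla v_n(0)\to0$. The lower order coefficients and the constant in (L) tend to zero, and the domains converge to a half-space.

These domains are uniformly NTA on bounded scales \cite{KT}. Lemma \ref{grad} gives Harnack's inequality, and Lemma \ref{decay} gives boundary H\"older decay. These two properties imply Carleson's estimate, by the argument of \cite[Lemma 4.4]{JK}. Hence the $v_n$ are locally bounded up to the boundary. A subsequence converges to a positive solution of some equation $G(D^2w)=0$ in a half-space, with zero boundary values and $\nabla w(0)=0$. This contradicts (R2). \eop

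\noindent{\em Proof of Theorem \ref{uni}.} Let $v$ be an eigenfunction and $u$ a positive solution. For $t>0$ put $w=v-t\sqrt v$ and $\epsilon=t/\sqrt v$. The set $\{w\ge0\}$ is compact in $\Omega$. Where $w>0$ we have $\epsilon<1$, and the chain rule with (F) gives
$$F[w]+fw^{1+\alpha}\ge\epsilon\,v^{1+\alpha}\big(c\,(|\nabla v|/v)^{2+\alpha}-C\big),$$
with $c,C$ independent of $t$. By Proposition \ref{hopf}, there is a compact $C_0\subset\Omega$, independent of $t$, outside which $\nabla v\ne0$ and the right-hand side is positive. By (R4), the positive maximum of $w/u$ cannot be attained outside $C_0$. Letting $t\to0$, we see that $v/u$ attains its maximum over $\Omega$. After multiplying $u$ by a constant, $u\ge v$ with equality somewhere.

By (R4), $\Omega\cap\partial\{u>v\}$ is contained in $C_0$, so it is compact. Under (i) or (ii), Proposition \ref{scp} gives $u\equiv v$.

Under (iii), with $u$ an eigenfunction, we finish as in \cite{BD2}. Enlarge $C_0$ so that it serves for both $u$ and $v$. The connected set $\R^N\setminus\Omega$ lies in one component $O$ of $\R^N\setminus C_0$. By (R6), $\Omega'=O\cap\Omega$ is connected, and $\Omega\setminus\Omega'$ is compact. The contact set $\{u=v\}$ is not compact, since otherwise Lemma \ref{slide}, applied to $(1-\epsilon)v$ and $u$, would give a local minimum of $u$. So it meets $\Omega'$, and by (R4) it contains $\Omega'$. Thus $v/u$ equals its maximum on $\Omega'$. Exchanging $u$ and $v$, it also equals its minimum there. \eop

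\section{A domain in which the eigenvalue is not simple}

\begin{theo}\label{non}
Let $N\ge3$ and $\alpha>0$. There exist $\lambda>0$ and a bounded domain $\Omega\subset\R^N$, with connected boundary, such that
\begin{equation}\label{M}
|\nabla u|^\alpha\Delta u+\lambda u^{1+\alpha}=0\quad\mbox{in }\Omega
\end{equation}
has two non-proportional positive solutions, continuous in $\overline\Omega$ and zero on $\partial\Omega$. If $\alpha\le1$, this can be arranged with $\lambda=\lambda^+(\Omega)$.
\end{theo}

We write
$$\cN_0[W]=\Delta W+|\nabla W|^2,\qquad \cN[W]=\cN_0[W]+\lambda|\nabla W|^{-\alpha}\in(-\infty,+\infty].$$
For $u=e^W$, equation (\ref{M}) reads $\cN[W]=0$. We first show that removing small balls allows us to replace the right-hand side $0$ by any continuous $\mu\ge0$. We then construct sub- and supersolutions for a suitable $\mu$.

\subsection{Perforating a domain}

\begin{prop}\label{perf}
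Let $D\subset\R^N$, $N\ge3$, be a bounded domain with connected complement. Let $I\subset D\cap\{x_2=0\}$ be an open segment with endpoints on $\partial D$, and let $\mu\ge0$ be continuous in $D$. For $l=1,2$ let $\underline W_l\le\overline W_l$ be continuous in $D$ and tend to $-\infty$ at $\partial D$. Assume:
\begin{itemize}
\item[(a)] $\underline W_l\in C^2(D)$ and $\cN[\underline W_l]>\mu$;
\item[(b)] near each point of $D$, either $\overline W_l$ is $C^2$ and $\cN[\overline W_l]<\mu$, or $\mu=0$ and $e^{\overline W_l}$ is a supersolution of (\ref{M}).
\end{itemize}
Then there is a domain $\Omega$ with connected boundary, $I\subset\Omega\subset D$, in which (\ref{M}) has positive solutions $u_1,u_2\in C(\overline\Omega)$ vanishing on $\partial\Omega$. Along $I$, as the endpoints are approached,
$$\underline W_l-o(1)\le\log u_l\le\overline W_l.$$
Suppose in addition that some $W'\in C^2(D)$ satisfies $\cN_0[W']>\mu$ near $\partial D$ and $W'/\underline W_1\to1$ at $\partial D$. Then $\Omega$ can be chosen so that $\lambda=\lambda^+(\Omega)$.
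\end{prop}

\noindent{\em Proof.} Write $\mu=\sum_i\mu_i$ with $0\le\mu_i\in C_c(B_i)$, where $(B_i)$ is a locally finite family of balls on whose closures the first alternative of (b) holds. Choose a continuous $\theta>0$ in $D$ such that the strict inequalities above hold with a margin $4\theta$. For $\overline W_l$ we ask this on $\bigcup B_i$, and for $W'$ outside a compact set. We omit the index $l$ when possible.

If $U=e^W(1+\chi)>0$ and $\nabla U\neq0$, then
$$e^{-W}\big(\Delta U+\lambda U^{1+\alpha}|\nabla U|^{-\alpha}\big)=\Delta\chi+\cH_W(\chi,\nabla\chi),$$
where
$$\cH_W(\chi,\xi)=(1+\chi)\cN_0[W]+2\nabla W\cdot\xi+\lambda(1+\chi)^{1+\alpha}|(1+\chi)\nabla W+\xi|^{-\alpha}.$$
Note that $\cH_W(0,0)=\cN[W]$. So on compact sets, for $-1<\chi\le0$,
\begin{equation}\label{Hsub}
\cH_{\underline W}\ge\mu+3\theta-C(|\chi|+|\xi|).
\end{equation}
The same holds for $W'$ near $\partial D$, with $\lambda$ replaced by $0$. On $B_i$, for any given $c_i>0$,
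\begin{equation}\label{Hsup}
\cH_{\overline W}\le\mu-3\theta+C(|\chi|+|\xi|)\quad\mbox{provided }|(1+\chi)\nabla\overline W+\xi|\ge c_i .
\end{equation}

\noindent{\bf Step 1: kernels.} Fix a smooth nonincreasing $m$, equal to $|S^{N-1}|^{-1}$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $K>0$ and $r\le\min(\frac14,\frac1K)$, let $G^\pm$ be the radial functions that vanish for $\tau=|x|\ge r$ and satisfy $\partial_\tau G^\pm=e^{\pm K\tau}\tau^{1-N}m(\tau/r)$. Then $G^+\le G^-\le0$ and $|G^\pm|\le3r|\nabla G^\pm|$. Away from the origin,
\begin{equation}\label{ker}
\Delta G^\pm=\pm K|\nabla G^\pm|-e^{\pm K|x|}\eta_r,
\end{equation}
where $\eta_r$ is a smooth probability density supported in $\overline{B_r}$.

\medskip
\noindent{\bf Step 2: removing a saddle point.} Let $|e|=1$ and $0<\kappa<\frac18$. We construct $\omega\le0$, supported in $|y|\le2$, which is the minimum of two smooth superharmonic functions in $\R^N\setminus\{0\}$. At each point, whichever of the two attains the minimum will satisfy
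\begin{equation}\label{cell}
|\nabla\omega|\le\kappa|y|^{1-N},\qquad \big|e+y/|y|^N+\nabla\omega\big|\ge c(\kappa)(1+|y|^{1-N}).
\end{equation}
Let $m_0$ be smooth, with $0\le m_0\le1$, $m_0'<0$ on $(0,2)$ and $m_0=0$ on $[2,\infty)$. Let $\omega_0$ be radial, zero for $|y|\ge2$, with $\partial_\tau\omega_0=\frac\kappa2\tau^{1-N}m_0(\tau)$. Then $\Delta\omega_0<0$ for $0<|y|<2$. The field $e+y/|y|^N+\nabla\omega_0$ has a single zero $y_0$, and $1<|y_0|<2$. Its derivative at $y_0$ is invertible and has $e$ as an eigenvector with negative eigenvalue. Put
$$\omega=\omega_0-\delta\phi(y)|(y-y_0)\cdot e|,$$
where $\phi$ is a cutoff function at $y_0$ and $\delta$ is small. For each of the two smooth branches, the perturbed zero lies strictly on the side of $\{(y-y_0)\cdot e=0\}$ where that branch is not the minimum. This gives (\ref{cell}).

\medskip
\noindent{\bf Step 3: sub- and supersolutions.} We choose, in this order: numbers $\kappa_i<\frac18$ with $\sum\kappa_i\mu_i\le\theta/10$; large $K_i$; small $r_i$; and a fine, locally finite partition of $D$ into dyadic cubes $Q_j$ with centers $x_j$. By local finiteness, each parameter has to meet only finitely many conditions. Below, $o(1)$ denotes a quantity that the last two choices make as small as we wish on each $B_i$. Let $G_i^\pm$ be the kernels with parameters $K_i,r_i$, and set
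$$\chi_j^-=|Q_j|\sum_i\mu_i(x_j)G_i^-(\cdot-x_j),\qquad \chi_j^+=|Q_j|\sum_i(1+3\kappa_i)\mu_i(x_j)G_i^+(\cdot-x_j).$$
For small $r_i$, the terms with index $i$ are supported in $B_i$.

If $\mu(x_j)>0$, put $p_j=\nabla\overline W(x_j)\neq0$, define $s_j$ by $|S^{N-1}||p_j|s_j^{N-1}=\mu(x_j)|Q_j|$, and let $y=(x-x_j)/s_j$. Let $\omega_j(x)=s_j|p_j|\omega(y)$, where $\omega$ corresponds to $e=p_j/|p_j|$ and to $\kappa=\min\{\kappa_i:\mu_i(x_j)>0\}$. It is supported in $Q_j$, because $s_j=o(\mathrm{diam}\,Q_j)$. If $\mu(x_j)=0$, put $\omega_j=0$. Define
$$\underline\chi=\sum_j\chi_j^+,\qquad\overline\chi=\sum_j(\chi_j^-+\omega_j),\qquad \underline U=e^{\underline W}(1+\underline\chi)_+,\qquad\overline U=e^{\overline W}(1+\overline\chi).$$
The function $\underline\chi$ is the same for $l=1,2$.

In $Q_j$ we have $\nabla\chi_j^-=(1+o(1))|p_j|y/|y|^N$. Hence $|\nabla\omega_j|\le2\kappa|\nabla\chi^-_j|$ and $\omega_j\ge2\kappa\chi_j^-$. It follows that $\underline\chi\le\overline\chi$ and $\{\overline\chi\le-1\}\subset\{\underline\chi<-1\}$.

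If $x$ is not interior to $Q_k$, then $|Q_k||x-x_k|^{1-N}\le C\int_{Q_k}|x-z|^{1-N}dz$. So all such cubes together contribute at most $C\sum_{i:\,x\in B_i}\|\mu_i\|_\infty r_i=o(1)$ to $\underline\chi,\overline\chi$ and to their gradients. This has two consequences. Since $I$ meets the interior of no dyadic cube, we can arrange that $\underline\chi>-1$ on $I$ and $\underline\chi\to0$ at its ends. Also, in $Q_j$,
$$(1+\overline\chi)\nabla\overline W+\nabla\overline\chi=|p_j|\big(e+y/|y|^N+\nabla\omega\big)+o(1)(1+|y|^{1-N}),$$
or simply $\nabla\overline W+o(1)$ if $\mu(x_j)=0$. By (\ref{cell}), the proviso in (\ref{Hsup}) holds with constants $c_i$ that were determined before the $K_i$ were chosen.

We may therefore take $K_i$ larger than four times the constants in (\ref{Hsub}) and (\ref{Hsup}) on $B_i$. The last terms in (\ref{ker}) add up to Riemann sums for mollifications of the $\mu_i$. Hence, away from the centers,
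$$\Delta\underline\chi\ge-\mu-\theta+C(|\underline\chi|+|\nabla\underline\chi|),\qquad \Delta\overline\chi\le-\mu+\theta-C(|\overline\chi|+|\nabla\overline\chi|),$$
the second inequality holding for each branch that attains the minimum. So $\underline U$ is a subsolution of (\ref{M}), and $\overline U$ is a supersolution where it is positive. Similarly, $U'=e^{W'}(1+\underline\chi)_+$ is subharmonic outside a compact subset of $D$.

\medskip
\noindent{\bf Step 4: the domain.} Cover $\{\overline\chi_1\le-1\}\cup\{\overline\chi_2\le-1\}$ by closed balls contained in the open set $\{\underline\chi<-1\}$, forming a locally finite family in $D$. Join the center of each ball to $\partial D$ by a polygonal line that avoids $I$ and has diameter at most three times the distance from that center to $\partial D$. Cut these lines into a locally finite family of compact segments.

For each segment, add to $\underline\chi$ a small multiple of the convolution of a kernel $G^+$ with the length measure on the segment. We take $K$ large and $r$ small, so that the support avoids $I$. By (\ref{Hsub}) and (\ref{ker}), the properties of $\underline U$ and $U'$ persist if the multiples are small enough. Since $N\ge3$, we now have $\underline\chi=-\infty$ on the lines. Cover the lines too by a locally finite family of closed balls, centered on them and contained in $\{\underline\chi<-1\}$.

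Remove all the balls from $D$, and let $\Omega$ be the component containing $I$. Its complement is connected, so $\partial\Omega$ is connected by (R6).

Around each removed ball $\overline{B_\rho(x_0)}$ take a shell of width $1/k$ in which $\underline U=0$. In it, replace $\overline U$ by its minimum with $2\sup e^{\overline W}\cdot(1-e^{-k(|x-x_0|-\rho)})$, which is a supersolution there if $k$ is large. Now $\underline U\le\overline U$ in $\Omega$, and both vanish continuously on $\partial\Omega$.

On a smooth subdomain, with boundary values $\underline U$, iterate
$$|\nabla u_{k+1}|^\alpha\Delta u_{k+1}-u_{k+1}^{1+\alpha}=-(\lambda+1)u_k^{1+\alpha},\qquad u_0=\underline U.$$
Each step is solvable by Perron's method \cite{CIL}, and by comparison the sequence increases and stays below $\overline U$. Using (R1), we let $k\to\infty$ and then exhaust $\Omega$. This gives a solution with $\underline U\le u\le\overline U$. It is positive by (R3).

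\medskip
\noindent{\bf Step 5: the eigenvalue.} Clearly $\lambda\le\lambda^+(\Omega)$. Suppose that $\phi>0$ is a supersolution for some $\lambda'>\lambda$. Then $\phi$ is superharmonic. Since $U'$ vanishes near the balls and tends to zero at $\partial D$, the maximum principle gives $\phi\ge cU'$ in $\Omega$.

Choose $\epsilon>0$ with $\lambda(1+\epsilon)^{1+\alpha}<\lambda'$, and let $V=\underline U_1^{1+\epsilon}$. Then $V/\phi\le Ce^{(1+\epsilon)\underline W_1-W'}\to0$ at $\partial D$. So a multiple of $V$ touches $\phi$ from below at a point where $V$ is positive and $C^2$. At that point
$$|\nabla V|^\alpha\Delta V\ge-\lambda(1+\epsilon)^{1+\alpha}V^{1+\alpha}>-\lambda'V^{1+\alpha},$$
which contradicts the inequality for $\phi$. \eop

\subsection{The cross-section of the valleys}

Fix $M=42e^{81}$ and an even integer $n$ with $\alpha(n-4)>5$. Let $y=(y_1,y_2)\in\R^2$ and $y_*=(-\pi/2,0)$. Statements about $y$ are understood modulo $2\pi$ in $y_1$.

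\begin{lemme}\label{prof}
There are numbers $0<r_0<r_1<1<L$ and smooth functions $w_0,z_0,w_1,z_1$ on $\R^2$, with $w_0-y_1$, $z_0-y_1$, $w_1$, $z_1$ periodic in $y_1$, that have the following properties.
\begin{itemize}
\item[(P1)] For $|y_2|\ge L$, $w_0-y_1-2|y_2|$ and $z_0-y_1-M|y_2|$ are constant, and $w_1$ is a convex function of $y_2$ alone. It is affine in $|y_2|$ for $|y_2|\ge2L$.
\item[(P2)] $\Delta w_0\ge0$ everywhere, and $\Delta w_1\ge\frac12$ for $|y_2|\le L$. Outside $B_{r_0}$, $\Delta z_0\le0$ and $z_1=-w_1$.
\item[(P3)] The only critical point of $w_0$ outside $B_{r_1}$ is $y_*$, and it is nondegenerate. Near it, $\nabla z_0=\nabla w_0$ and $w_1=O(|y-y_*|^2)$.
\item[(P4)] In $B_{r_1}$ the vectors $\nabla w_0,\nabla z_0,\nabla w_1$, where nonzero, make an angle at most $\pi/6$ with $y$. There $w_1\asymp|y|^2$, $|\nabla w_1|\asymp|y|$, $|\nabla z_0|\asymp|y|^{n-1}$ and $|D^2z_0|\le C|y|^{n-2}$. Finally, $w_0$ is constant in $B_{r_0}$, and $z_1=w_1$ near $0$.
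\end{itemize}
\end{lemme}
{\em Proof.} The function $\Gamma(y)=\log(2\cosh y_2-2\cos y_1)$ is harmonic away from $0$. Near $0$ it is $2\log|y|$ plus a smooth function, and at infinity it is $|y_2|+O(e^{-|y_2|})$. Start from
$$g=y_1+\Gamma(y),\qquad\tilde g=y_1+(M+2)\Gamma(y)-\Gamma(y-y_*).$$
We have $(\partial_1-i\partial_2)g=1+\cot\frac{y_1+iy_2}2$, so $y_*$ is the only critical point of $g$, and it is nondegenerate. We obtain $w_0$ from $g$, and $z_0$ from $\tilde g$, by three modifications.

For large $L$, cut off the exponentially small remainders in $L-2\le|y_2|\le L-1$. To keep the signs of the Laplacians, add to $g$ and subtract from $\tilde g$ a fixed convex function of $|y_2|-L$. We choose it strictly convex on that strip, with slope rising from $0$ to $1$ on $L-3\le|y_2|\le L$.

Near $y_*$, where $\tilde g\to+\infty$, replace $\tilde g$ by $g+\Phi(\tilde g-g)$. Here $\Phi$ is concave, equal to the identity below a high level, and constant near $+\infty$.

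In a small disc $B_{r_1}$, replace $g$ by a convex nondecreasing function of $g$ that is constant near $-\infty$. This determines $r_0$. In $B_{r_0}$, replace $\tilde g$ by a function of $\tilde g$ with positive derivative, equal to $\mathrm{const}+e^{n\tilde g/(2M+4)}$ near $0$. Both replacements leave the functions unchanged near the boundary of the disc.

Finally let $w_1=\omega_1(y_2)+\frac18\eta(y_2/L)\sin^2(2y_1)$. Here $\eta$ is a cutoff function at $0$ supported in $(-1,1)$, and $\omega_1$ is even, convex, equal to $y_2^2$ on $[-L,L]$ and affine beyond $2L$. Near $0$, $w_1=\frac12y_1^2+y_2^2+O(y_1^4)$. Let $z_1$ be any smooth function equal to $w_1$ near $0$ and to $-w_1$ outside $B_{r_0}$. \eop

\subsection{Proof of Theorem \ref{non}}

We write the proof for $N=3$, in cylindrical coordinates $(\varrho,\phi,x_3)$. For $N>3$, replace $x_3$ by $|(x_3,\dots,x_N)|-1$ throughout. This adds to the Laplacian a first order term with bounded coefficient, which is absorbed by the error terms below.

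Let $s=s(\varrho)$ be smooth on $[1,3]$, with $0\le s\le\frac14$ and $|s'|\le1$. We require that $s'$ have the sign of $2-\varrho$, and that $s=\mathrm{dist}(\varrho,\{1,3\})$ when this distance is at most $\frac18$. Let
$$D=\{1<\varrho<3,\ |x_3|<s^2\},\qquad I=\{1<\varrho<3,\ \phi=0,\ x_3=0\}.$$
We call the two circles $\{s=0\}$ the \emph{edges} of $D$. Put
$$t=x_3/s^2,\quad \Lambda=ns^{1-n},\quad\delta=s^{n-2},\quad y=(\phi-s^{-n},\ \Lambda t),\quad w=w_0+\delta w_1,\quad z=z_0+\delta z_1 .$$
The valleys are the spirals $\{y=0\}$.

Fix a small $s_0$, and a cutoff function $\kappa(s)$ equal to $1$ for $s\le s_0$ and to $0$ for $s\ge2s_0$, with $|\kappa'|\le C/s_0$. Define
\begin{align*}
E[w]&=-\big(s^{-n}-\kappa\,(w-y_1)\big)^{1/n},\\
W&=20E[w]+12\log(1-t^2),\\
Y&=E[z]+\kappa M\Big(\frac{1-e^{-81|t|}}{81}-|t|\Big)+4(1-\kappa)\big(|t|-\tfrac12\big)_+^3-\psi(|\varrho-2|).
\end{align*}
Here $0\le\psi'\le1$, $\psi(\xi)=\frac14(\xi+\xi^{3/2})$ near $0$, and $\psi$ is constant for $\xi\ge\frac12$. The function $W$ is smooth and tends to $-\infty$ at $\partial D$. The function $Y$ is $C^2$ off the cylinder $\{\varrho=2\}$, and $Y=-1/s+O(1)$. We write
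$$\ell=\frac{-24t}{1-t^2},\qquad\cL=\Delta+\big(2-\alpha\lambda|\nabla W|^{-2-\alpha}\big)\nabla W\cdot\nabla .$$
The behavior near the edges is given by the following claim, which we prove last.

\medskip
\noindent{\bf Claim.} \emph{There is $c_0>0$ such that, for every $\lambda>0$ and all sufficiently small $s$,
$$\cN_0[W]\ge cs^{-4}(1+\ell^2),\qquad|\nabla W|\ge c/\Lambda,\qquad\cL Y+2c_0|\nabla Y|^2\le-1 .$$
Moreover $|\nabla W|\ge cs^{-2}$ where $|y_2|\ge L$.}

\medskip
\noindent{\bf Away from the edges.} For $s\le2s_0$, the derivatives of $W/20$ and $Y$ with respect to $s$, at fixed $(y_1,t)$, are $s^{-2}(1+O(s))$. For $s\ge2s_0$, their derivatives with respect to $\varrho$ at fixed $t$ have the sign of $2-\varrho$. Hence $\nabla W$ vanishes only on the circle $R=\{\varrho=2,\ t=0\}$, and $|\nabla Y|\ge c$ on $\{s\ge s_1\}$ for any $s_1>0$. Near $R$, $Y$ depends only on $\varrho$, and $\nabla W\cdot\nabla Y\ge0$.

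At $t=1$ we have $\partial_tY\ge2$ and $|\partial_\varrho Y|\le2s^{-2}$ in the coordinates $(\varrho,t)$. So $\nabla t\cdot\nabla Y\ge2s^{-4}-4s^{-3}>0$ there, and the symmetric statement holds at $t=-1$. Consequently, on $\{s\ge s_1\}$,
\begin{equation}\label{lat}
\Delta Y+2\nabla W\cdot\nabla Y\le C-c|\ell|,\qquad \cN_0[W]\ge c\ell^2-C .
\end{equation}
By (\ref{lat}) and the Claim, $\cN_0[W]>0$ outside a compact subset of $D$. We fix $\lambda$ so large that $\cN[W]>0$ in all of $D$.

\medskip
\noindent{\bf The two pairs.} Let $\zeta=\Psi(Y)$, where $\Psi(\tau)=\epsilon\,(1-\exp(-Ke^{c_0\tau}))$ and $\epsilon K\le1$. Then $\zeta>0$, and $\zeta\to0$ at the edges. Also $0<\Psi'\le c_0e^{c_0\tau}$ and $\Psi''/\Psi'=c_0(1-Ke^{c_0\tau})$. Off the cylinder,
\begin{align}\label{gap}
\frac{\cN[W+\zeta]-\cN[W]}{\Psi'}={}&\Delta Y+2\nabla W\cdot\nabla Y+\Big(\frac{\Psi''}{\Psi'}+\Psi'\Big)|\nabla Y|^2\\
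&+\lambda\,\frac{|\nabla W+\Psi'\nabla Y|^{-\alpha}-|\nabla W|^{-\alpha}}{\Psi'} .\nonumber
\end{align}
Near the edges $\Psi'\le Ce^{-c_0/s}$, while $|\nabla Y|$ and $1/|\nabla W|$ are bounded by powers of $1/s$. So (\ref{gap}) is at most $\cL Y+2c_0|\nabla Y|^2+o(1)$. It is therefore negative for $s\le s_1$, with $s_1$ independent of $K$ and $\epsilon$.

On $\{s\ge s_1\}$, the last term of (\ref{gap}) is nonpositive near $R$, and it is bounded elsewhere when $\epsilon$ is small. Taking first $K$ large and then $\epsilon$ small, we see from (\ref{lat}) that (\ref{gap}) is at most $-c(1+|\ell|)$.

Because of the term $\psi$, $\cN[W+\zeta]\to-\infty$ at the cylinder, locally uniformly. Moreover $W+\zeta$ has a concave corner along the cylinder, so no test function touches it from below there. Thus $e^{W+\zeta}$ is a supersolution of (\ref{M}) near the cylinder.

Let $\eta(\varrho)$ be smooth, equal to $0$ for $\varrho\le2.2$ and to a constant $\eta_0>0$ for $\varrho\ge2.4$. Put
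$$\underline W_1=W,\quad\overline W_1=W+\zeta,\qquad\underline W_2=W+\eta,\quad\overline W_2=W+\zeta+\eta .$$
Adding $\eta$ changes $\cN$ only for $2.2\le\varrho\le2.4$, and by at most $C\|\eta\|_{C^2}(1+|\ell|)$. So if $\eta$ is small in $C^2$, then off the cylinder
$$\max\big(0,\cN[\overline W_1],\cN[\overline W_2]\big)<\min\big(\cN[\underline W_1],\cN[\underline W_2]\big).$$
A partition of unity gives a continuous $\mu\ge0$, vanishing near the cylinder, for which (a) and (b) of Proposition \ref{perf} hold. The resulting solutions satisfy $u_2/u_1\to1$ at one end of $I$ and $u_2/u_1\to e^{\eta_0}$ at the other. They are not proportional.

\medskip
\noindent{\bf The eigenvalue when $\alpha\le1$.} Let $V=W+\kappa s\Lambda^{-1}w_1(y)$, which is negative, and let $W'=V-\sqrt{-V}$. Then $W'/W\to1$ at $\partial D$, and the chain rule gives
$$\cN_0[W']\ge\Big(1+\frac1{2\sqrt{-V}}\Big)\cN_0[V].$$
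Where $|y_2|\le L$ and $s$ is small, (P2) gives $\cN_0[V]\ge\cN_0[W]+\frac14s^{-3}\Lambda$. There $\lambda|\nabla W|^{-\alpha}\le C\Lambda^\alpha\le C\Lambda$; this is the only use of $\alpha\le1$.

In the rest of a neighborhood of $\partial D$ we have $\lambda|\nabla W|^{-\alpha}\le C$ and, by (P1),
$$\cN_0[V]\ge\cN_0[W]-Cs^{-3}(1+|\ell|),\qquad\cN_0[W]\ge cs^{-4}(1+\ell^2),\qquad -V\le C(1+|\ell|)/s .$$
So the additional term $\cN_0[V]/(2\sqrt{-V})$ is at least $cs^{-7/2}(1+|\ell|)^{3/2}$, which dominates the errors. In both regions $\cN_0[W']>\cN[W]>\mu$ near $\partial D$. Proposition \ref{perf} now gives $\lambda=\lambda^+(\Omega)$.

\medskip
\noindent{\bf Proof of the Claim.} Here $\kappa=1$, $|\nabla s|=1$, and $o(\cdot)$ refers to $s\to0$.

\smallskip
\emph{The region $|y_2|\ge L$.} We take $t>0$, the other case being symmetric. By (P1),
$$E[w]=-s^{-1}\big(1-2nst-s^n(\mathrm{const}+\delta w_1)\big)^{1/n},$$
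and similarly for $E[z]$. Also $\nabla t=s^{-2}(e_3-2st\nabla s)$. The second derivatives of $\delta w_1$ and $\delta z_1$ in $t$ have the favorable signs. With $\gamma=Me^{-81t}\ge42$ we obtain
\begin{align*}
s^2\nabla W&=20\nabla s+(40+\ell)e_3+o(1+|\ell|),& s^4\Delta W&\ge\ell'-o(1+\ell^2),\\
s^2\nabla Y&=\nabla s+\gamma e_3+o(1),& s^4\Delta Y&\le-81\gamma+o(1).
\end{align*}
In particular $|\nabla W|\ge cs^{-2}$. Since $\ell'=-24+t\ell-\ell^2/12$,
$$s^4\cN_0[W]\ge1976-81|\ell|+\tfrac{11}{12}\ell^2-o(1+\ell^2)\ge c(1+\ell^2).$$
Also
$$s^4(\Delta Y+2\nabla W\cdot\nabla Y)\le40-\gamma-2\gamma|\ell|+o(1+|\ell|)\le-1.$$
The term of $\cL Y$ containing $\lambda$ is $O(s^{2\alpha})$. It suffices to take $c_0=1/(4M^2+8)$.

\smallskip
\emph{The layer $|y_2|\le L$.} Here $E[w]=-(\phi-w)^{1/n}$, with $\phi-w=s^{-n}+O(1)$. Let $\nabla'$ denote the components of the gradient in the frame $(\nabla s,e_3)$. Then $\nabla'(y_1,y_2)=s^{-2}\Lambda\,(\mathrm{Id}+O(s^n))$. Let $\rho$ be the distance from $y$ to $\{0,y_*\}$. By (P3) and (P4), $|\nabla_yw|\ge c\delta\rho$. The explicit functions of $t$ in $W$ and $Y$ contribute $O(|y_2|/\Lambda)=o(\delta\rho)$ to $s^2\nabla'$. Hence
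\begin{align*}
s^2\nabla'W&=20\nabla_yw+o(|\nabla_yw|),& s^2\nabla'Y&=\nabla_yz+o(|\nabla_yz|+\delta\rho),\\
\Lambda\,\partial_\phi W&=(20+o(1))(\partial_1w-1),& \Lambda\,\partial_\phi Y&=(1+o(1))(\partial_1z-1),\\
s^4\Delta W&=20\Lambda\Delta_yw+O(1),& s^4\Delta Y&=\Lambda\Delta_yz+O(1).
\end{align*}
Since $\Lambda\delta=n/s\to\infty$, (P2) gives the bound for $\cN_0[W]$. The bound $|\nabla W|\ge c/\Lambda$ comes from $\partial_\phi W$ when $\rho$ is small, and from $\nabla'W$ otherwise.

Outside $B_{r_0}$, (P2) gives $\Delta Y+2\nabla W\cdot\nabla Y+2c_0|\nabla Y|^2\le-cs^{-5}$. It remains to control the term $-\alpha\lambda|\nabla W|^{-2-\alpha}\nabla W\cdot\nabla Y$. There are three cases.
\begin{itemize}
\item Near $y_*$ it is nonpositive. By (P3), $\nabla'W$ and $\nabla'Y$ are nearly parallel, and both angular derivatives are negative.
\item In $B_{r_1}\setminus B_{r_0}$ it is nonpositive. By (P4), $\nabla'W\cdot\nabla'Y\ge cs^{-4}\delta$, which dominates the angular part $O(\Lambda^{-2})$.
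\item Elsewhere $|\nabla W|\ge cs^{-2}$, and the term is $O(s^{2\alpha})$.
\end{itemize}

Finally consider $B_{r_0}$, and put $\Xi=1+(|y|/s)^{n-2}$. By (P4), $|\nabla_yw|\asymp\delta|y|$, $|\nabla_yz|\asymp\Xi\delta|y|$ and $\Delta_yz\le C\Xi\delta$. The angle between these two gradients is at most $\pi/3+o(1)$. So
$$|\nabla W|\asymp s^{-2}\delta|y|+\Lambda^{-1}\le Cs^{n-4},\qquad\nabla'W\cdot\nabla'Y\ge c\,\Xi\,(s^{-2}\delta|y|)^2 .$$
If $|y|\le s$, then $\Xi\le2$ and the angular part of $\nabla W\cdot\nabla Y$ is at least $c\Lambda^{-2}$. If $|y|\ge s$, then $s^{-2}\delta|y|\ge s^{n-3}\gg\Lambda^{-1}$, and the angular part is negligible. In both cases $\nabla W\cdot\nabla Y\ge c\,\Xi\,|\nabla W|^2$. Therefore
$$\cL Y+2c_0|\nabla Y|^2\le\Xi\,\big(Cs^{-5}-c\,s^{-\alpha(n-4)}\big),$$
which tends to $-\infty$ by the choice of $n$. This proves the Claim and Theorem \ref{non}. \eop

\end{document}
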